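\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\title{Beauville's question in dimension four by integration along fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}

We give a short proof of Amerik's theorem that every lagrangian torus in an
irreducible hyperk\"ahler fourfold is a fiber of an almost holomorphic
lagrangian fibration. Beyond the deformation theory of the torus, the proof
uses only the definition of a hyperk\"ahler manifold, and it treats
projective and non-projective fourfolds together.

\end{abstract}

\

Let $X$ be an irreducible holomorphic symplectic manifold of dimension $2n$:
it is compact, K\"ahler and simply connected, and $H^0(X,\Omega^2_X)$ is
spanned by a symplectic form $\sigma$. A question of Beauville \cite{B} is
whether every lagrangian torus $A\subset X$ is a fiber of an almost
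holomorphic lagrangian fibration. Greb, Lehn and Rollenske \cite{GLR1}
settled the non-projective case by means of the algebraic reduction; see
\cite{AC2} for another proof. For projective fourfolds, Amerik \cite{A}
showed that a counterexample would be rationally fibered in elliptic curves.
She excluded this by \cite[Proposition 3.4]{AC1}, which rests on the
Beauville--Bogomolov form and on Boucksom's bigness criterion. The proof for
fourfolds in \cite{GLR2} relies instead on the minimal model program, and
goes on to make the fibration holomorphic. Hwang and Weiss \cite{HW} answered
the question in all dimensions, using Wielandt's theory of subnormal
subgroups and a deformation to the non-projective case.

In this note the four-dimensional theorem is proved without any of these
tools, and without determining how two tori intersect. They are replaced by
one computation, Proposition 2: if $X$ were almost holomorphically fibered in
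curves, then integrating the product of $\sigma$ and a K\"ahler form along
the fibers would give a non-zero holomorphic two-form on the base.

Two ideas are taken from the earlier proofs, and are proved again below. The
use of $[A]^2=0$ and the linear algebra in Lemma 1 are Amerik's. The map to a
symmetric product in Theorem 3 comes from \cite[Section 3]{GLR2}, where it is
shown to be almost holomorphic for projective $X$. The statement of
Proposition 2 is also known for projective $X$ (see \cite{M} for holomorphic
maps and \cite[Theorem 6.7]{GLR1} in general); our contribution is its
elementary proof. The absence of two-forms on the base is a standard remark
\cite[Section 5]{AC1}. A related idea, splitting off from $\sigma$ a two-form
which comes from a smaller variety, appears in Voisin's study of covering
families of coisotropic divisors and of elliptic curves
\cite[Propositions 1.13 and 1.16]{V}.

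\smallskip

Like all the proofs above, ours starts from the deformation theory of $A$,
due to Ran, Voisin and Donagi--Markman, and from the compactness theorem of
Fujiki and Lieberman. We use them in the following form
\cite[Section 2 and Lemma 3.1]{GLR1}. The torus $A$ belongs to a unique
irreducible component $T$ of the space of cycles of $X$, and $T$ is compact
of dimension $n$. Write $A_t$ for the cycle given by $t\in T$, and $q:Y\to X$
for the projection from the irreducible space
$Y=\{(x,t)\in X\times T : x\in A_t\}$. The smooth members $A_t$ are
lagrangian tori. They form a smooth family over a smooth dense Zariski open
subset $T^0\subset T$, and $q$ is a local biholomorphism at every point lying
over $T^0$.

A local biholomorphism which is injective on a compact set is injective near
that set. This gives the following.

\medskip

{\bf Fact:} {\it Every $t\in T^0$ has a neighbourhood $V_t\subset T^0$ such
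that the tori $A_u$, $u\in V_t$, are the fibers of a proper holomorphic
submersion $f_t:U_t\to V_t$, with $U_t$ open in $X$.}

\medskip

In particular $[A]^2=0$, since the $A_u$ are all homologous to $A$. The
members $A_t$ with $t\notin T^0$ sweep out an analytic subset of dimension
less than $2n$; let $X^0\subset X$ be its complement. Over $X^0$ the map $q$
is a finite unramified covering, of degree $d\geq 1$ say. So each point of
$X^0$ lies on exactly $d$ members of the family, and these are smooth. Our
goal is to prove that $d=1$ when $n=2$.

\medskip

{\bf Lemma 1:} {\it a) If $s,t\in T^0$ and $x\in A_s\cap A_t$, then
$T_xA_s\cap T_xA_t\neq 0$.

b) If $n=2$, the tangent planes to the $d$ tori through a point $x\in X^0$
contain a common line.}

\medskip

{\it Proof:} a) Take a smooth non-negative form $\nu_t$ of top degree on
$V_t$, with compact support and integral one, which is positive at $t$.
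Extended by zero, $\theta_t=f_t^*\nu_t$ is a closed form on $X$, and it
represents $[A]$ by Fubini's theorem. Define $\theta_s$ in the same way. The
form $\theta_s\wedge\theta_t$ is non-negative, being the pull-back of a
non-negative form of top degree by the holomorphic map
$$(f_s,f_t):U_s\cap U_t\longrightarrow V_s\times V_t$$
between manifolds of the same dimension. Its integral is $[A]^2=0$, so it
vanishes identically. Hence the differential of $(f_s,f_t)$ at $x$ has a
non-zero kernel, and this kernel is $T_xA_s\cap T_xA_t$.

b) We may assume that two of the planes, $L_1$ and $L_2$, are distinct. By
a) they meet in a line $\ell$. As they are lagrangian, both lie in the
$\sigma$-orthogonal $\ell^\perp$. Suppose that another of the planes, $L$,
does not contain $\ell$. By a) it meets $L_1$ and $L_2$ in two distinct
lines, so $L\subset\ell^\perp$. Then $\ell\subset L^\perp=L$, which is
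absurd.

\medskip

By the fibers of a meromorphic map from $X$ to a compact complex space we
mean the non-empty fibers of its graph, viewed as subsets of $X$. The map is
{\it almost holomorphic} if some fiber avoids the indeterminacy locus; by the
proper mapping theorem, the general fiber then avoids it too. A submanifold
is {\it isotropic} if $\sigma$ restricts to zero on it. For curves, the only
case needed in Theorem 3, this condition is automatic.

\medskip

{\bf Proposition 2:} {\it The general fiber of an almost holomorphic map from
$X$ cannot be isotropic of dimension $k$ with $0<k<n$.}

\medskip

{\it Proof:} Suppose that it is. Stein factorization and resolution of
singularities give a modification $X'\to X$ and a surjective holomorphic map
$g:X'\to B$ of compact complex manifolds, whose general fiber $C=g^{-1}(b)$
is a connected component of a general fiber of the given map. As that map is
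almost holomorphic, we may take $X'\to X$ to be an isomorphism near $C$. Let
$\omega$ be a K\"ahler form on $X$. We keep the names $\sigma$ and $\omega$
for the pull-backs to $X'$, and set
$$\tau=g_*(\sigma\wedge\omega^k).$$
This is a closed current of bidegree $(2,0)$ on $B$, hence a holomorphic
two-form. By Hartogs' theorem $g^*\tau$ descends to $X$, so it is a constant
multiple of $\sigma$. It is degenerate because $k>0$. Therefore $\tau=0$.

Now we compute $\tau$ at the regular value $b$. The form $\sigma$ identifies
the orthogonal $T_C^\perp\subset T_X|_C$ with the conormal bundle of $C$,
which is trivial since $C$ is a fiber. The rank of $T_C^\perp$ is $2n-k>n$,
so $\sigma$ does not vanish on it. Holomorphic functions on $C$ are constant,
so we can choose holomorphic sections $\xi,\eta$ of $T_C^\perp$ with
$\sigma(\xi,\eta)=1$. For the same reason the maps
$dg(\xi),dg(\eta):C\to T_bB$ are constant, with values $u,v$ say. In other
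words, $\xi$ and $\eta$ are lifts of $u$ and $v$ along $C$. Near $b$ the
direct image is given by integration along the fibers, so
$$\tau_b(u,v)=\int_C\iota_\eta\iota_\xi(\sigma\wedge\omega^k)
=\int_C\sigma(\xi,\eta)\,\omega^k=\int_C\omega^k>0.$$
The second equality holds because each of the other three terms in the
Leibniz rule has a factor $\iota_\xi\sigma$, $\iota_\eta\sigma$ or $\sigma$,
and these forms restrict to zero on $C$. This contradicts $\tau=0$.

\medskip

It remains to apply this to the map which sends a point to the set of tori
through it.

\medskip

{\bf Theorem 3:} {\it Let $A$ be a lagrangian torus in an irreducible
holomorphic symplectic fourfold $X$, projective or not. Then $d=1$, and no
smooth $A_t$ meets another member of the family. The smooth $A_t$, including
$A$, are fibers of an almost holomorphic lagrangian fibration
$X\dashrightarrow T$ which is holomorphic near each of them.}

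\medskip

{\it Proof:} For $x\in X^0$ let $A_{t_1},\dots,A_{t_d}$ be the tori through
$x$, and put $\varphi(x)=t_1+\dots+t_d\in{\rm Sym}^dT$. In the compact
analytic set
$$Z=\{(y,s_1+\dots+s_d)\in X\times{\rm Sym}^dT :
y\in A_{s_1}\cap\dots\cap A_{s_d}\},$$
the graph of $\varphi$ is the Zariski open subset where $y\in X^0$ and the
$s_i$ are distinct. Its closure is therefore an analytic subset of $Z$. Thus
$\varphi$ is meromorphic on $X$, and its fiber $F_x$ over $\varphi(x)$ is
contained in $A_{t_1}\cap\dots\cap A_{t_d}$.

Take the neighbourhoods $V_{t_i}$ pairwise disjoint, so that their product is
an open subset of ${\rm Sym}^dT$. For $y$ in
$U=U_{t_1}\cap\dots\cap U_{t_d}$, the points $f_{t_i}(y)$ give $d$ distinct
tori through $y$. Hence
$$\varphi=(f_{t_1},\dots,f_{t_d})$$
on $U\cap X^0$, and so on all of $U$. Since $F_x\subset U$, this shows that
$\varphi$ is almost holomorphic. It also shows that
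$\ker d\varphi_x=\bigcap_i T_xA_{t_i}$, which is non-zero for every
$x\in X^0$ by Lemma 1. So the general fiber of $\varphi$ has positive
dimension. By Proposition 2 this dimension is not one. For general $x$, the
$d$ distinct irreducible surfaces $A_{t_i}$ therefore have a two-dimensional
intersection, which forces $d=1$.

Now $\varphi$ is a map $X\dashrightarrow T$ with graph $Y$, so its fibers are
the $A_t$. For every $t\in T^0$ it agrees with $f_t$ on $U_t\cap X^0$, hence
on $U_t$. Thus it is holomorphic near $A_t$, and no other fiber meets $A_t$.

\medskip

{\bf Remark 4:} The fibers of $\varphi$ lie in lagrangian tori, so they are
isotropic in any dimension. The proof of Theorem 3 therefore gives $d=1$ for
arbitrary $n$, provided that the tori through a general point have a common
non-zero tangent vector there. For projective $X$ this is the criterion of
\cite[Theorem 3.5]{GLR2}. We used $n=2$ only to find such a vector, in Lemma
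1 b). That step does not extend to $n>2$, where the unconditional result
still requires \cite{HW}.

\end{document}
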